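\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sp{\mathop{\rm span}}
\def\eps{\varepsilon}
\begin{document}

\title{WALSH SETS OF POLYNOMIAL GROWTH\\ ARE $q$-SIDON}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the sets of Walsh functions that satisfy a Littlewood inequality, that is, are $q$-Sidon for some $q<2$. They are exactly the sets that meet every $n$-dimensional subspace of the Walsh group in at most polynomially many points. Consequently, in this group every $p$-Rider set with $p<2$ is $q$-Sidon for some $q<2$, and so is every finite union of $p$-Sidon sets. This was known only for $p<4/3$. The proof rests on a structure theorem: modulo a subspace, every large set of polynomial growth contains a dense piece of a chaos of bounded order whose generators behave like Rademacher functions.
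\end{abstract}

\section{Introduction}

Let $r_1,r_2,\dots$ be the Rademacher functions, regarded as the coordinates on $G=\{-1,1\}^{\mathbb N}$. The finite subsets of $\mathbb N$ form a vector space $\Gamma$ over ${\mathbb F}_2$, whose elements index the Walsh functions $w_\gamma=\prod_{i\in\gamma}r_i$. A set $\Lambda\subset\Gamma$ is called {\it $q$-Sidon} if every polynomial $f=\sum_{\gamma\in\Lambda}a_\gamma w_\gamma$ satisfies
$$
\|a\|_q\le C\|f\|_\infty. \leqno(1)
$$
It is called {\it $q$-Rider} if (1) holds with $\|f\|_\infty$ replaced by its mean over all changes of signs of the coefficients. Every set is $2$-Sidon. The Rademacher chaos of order two is not $1$-Sidon, but it is $4/3$-Sidon by Littlewood's inequality. Astashkin \cite[Theorems 5, 6]{As} showed that for this chaos the smallest $L_\infty$-norm of a sum with coefficients $\pm1$ has the same order as the mean one.

Our purpose is to determine all the sets for which (1) holds with some $q<2$. We say that $\Lambda$ has {\it polynomial growth} if, for some $d,\kappa\ge1$,
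$$
|\Lambda\cap V|\le\kappa(\dim V)^d\quad\hbox{for all finite-dimensional subspaces }V\ne\{0\}. \leqno(2)
$$
Random signs show that this condition is necessary. We prove that it is sufficient, with $q$ depending only on $d$ (Theorem 4).

For $d=1$, condition (2) characterizes Sidon sets \cite{MM}. For subsets of a chaos of a fixed order, the admissible exponents are given by Blei's theory of combinatorial dimension \cite{Bl}. By a theorem of Rodr\'\i guez-Piazza \cite{Ro}, (2) is equivalent to the $p$-Rider property with $p=2d/(d+1)$. The difficulty is therefore to pass from random signs to arbitrary ones. It is the same difficulty that arises in the union problem for $p$-Sidon sets, which goes back to the 1970s (see \cite{ER,LLQR}). The closest earlier result is due to Lef\`evre and Rodr\'\i guez-Piazza \cite{LR}: a $p$-Rider set with $p<4/3$ is $q$-Sidon for all $q>p/(2-p)$. This requires $d<2$. To our knowledge, it was not known whether the union of two $4/3$-Sidon sets of Walsh functions satisfies (1) with any $q<2$.

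We do not obtain the optimal value of $q$. Also, the proof uses the linear structure of $\Gamma$, and sets of integers are not treated.

Section 2 contains an estimate of fourth moments. In Sections 3 and 4 we prove the structure theorem (Theorem 3). In Section 5 we use it to transfer a lower bound from Gaussian space to $G$.

Several ideas come from earlier work. The monotonicity of the entropy increments of a random walk is due to Kaimanovich and Vershik \cite{KV}. Conditioning on sums is used as in \cite{GGMT}. The choice of a scale at which growth is slow follows the non-smoothing argument of Bateman and Katz \cite{BK}. That an abundance of linear relations forces small dimension is the theme of \cite{KM}. Lower bounds for a maximum derived from unique decoding appear in \cite{Ti,Jo}. The last section also uses a planting argument as in \cite{MNSZ} and M\'ela's method \cite{Me} of isolating a term of lowest order.

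Let us fix the notation. $H$ is the Shannon entropy, and logarithms are natural. All measures on vector spaces have finite support. The image of a measure $\mu$ in the quotient by a subspace $V$ is denoted by $\mu_V$. If $\pi$ is a measure on $s$-tuples of vectors, then $|\pi|$ is its total mass, $\pi_i$ is its $i$-th marginal, and $\pi^+$ is its image under summation.

\section{Fourth moments of polynomials with spectrum in a set of polynomial growth}

{\bf Theorem 1.} {\it Let $\Lambda$ satisfy $(2)$ and let $1<r<2$. Then $\|f\|_4\le C\|a\|_r$ for every polynomial $f=\sum_{\gamma\in\Lambda}a_\gamma w_\gamma$, where $C=C(d,\kappa,r)$.}

\medskip
{\it Proof.} We may assume that $\Lambda$ is finite. By (2), a set $B\subset\Lambda\setminus\{0\}$ contains at least $(|B|/\kappa)^{1/d}$ linearly independent elements. Removing such subsets one after another, we split $B$ into independent sets $B_j$ with $\sum_j|B_j|^{1/2}\le C|B|^{1-1/(2d)}$. Do this for the dyadic blocks of the decreasing rearrangement of $a$, and apply Khinchin's inequality to each $B_j$. This gives
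$$
\|f\|_q\le C\sqrt q\,\|a\|_{r_0}\quad(q\ge2),\qquad 1/r_0=1-1/(4d). \leqno(3)
$$

For a random vector $X=(X_1,\dots,X_\ell)$ with coordinates in $\Lambda$ and sum $S$, put
$$
J_\lambda(X)=H(X)+H(X|S)-(2-\lambda)\sum_iH(X_i).
$$
If the polynomials $f_i$ have coefficients $a^{(i)}\ge0$, then
$$
\log\|f_1\cdots f_\ell\|_2^2=\max_X\Bigl\{H(X)+H(X|S)+2\sum_i\E\log a^{(i)}_{X_i}\Bigr\}. \leqno(4)
$$
This follows from Gibbs' formula $\log\sum_x b_x=\max_\xi\{H(\xi)+\E\log b_\xi\}$, applied first on each fibre of $S$ and then to $S$. Take for $a^{(i)}$ the law of $X_i$ raised to the power $1/r_0$. Then (3), (4) and H\"older's inequality yield
$$
J_{\lambda_0}(X)\le\ell(\log\ell+c_0),\qquad \lambda_0=1/(2d),\quad c_0=c_0(d,\kappa). \leqno(5)
$$

Let $\lambda=2-2/r$ and
$$
\Phi=\sup_{\ell,X}\bigl(J_\lambda(X)/\ell-2d\log\ell\bigr).
$$
This number is finite and nonnegative. If $a\ge0$ and $\|a\|_r=1$, then $\E\log a_{X_i}\le-H(X_i)/r$. Moreover, replacing $a$ by $|a|$ does not decrease $\|f\|_4$. By (4) with $\ell=2$, it therefore suffices to bound $\Phi$ in terms of $d,\kappa,r$.

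Choose $X$ attaining the supremum up to $1$. Let $X'$ be a conditionally independent copy of $X$ given $S$. The vector $Y=(X,X')$ has $m=2\ell$ coordinates and sum $0$. With $M=\Phi+2d\log m$ and $c=1+2d\log2$ we have
$$
J_\lambda(Y)=2J_\lambda(X)\ge m(M-c). \leqno(6)
$$
On the other hand, $J_\lambda\le jM$ for every vector of length $j\le m$. This bound and (5) remain true when all entropies are conditioned on an additional variable.

Let $H_j$ be the mean of $H(Y_I)$ over the index sets with $|I|=j$, and put
$$
h_j=H_j-H_{j-1},\quad h=h_1,\quad T_j=H_m-H_{m-j},\quad b=M+(1-\lambda)h.
$$
The sequence $h_j$ is nonincreasing, and $T_j$ is the mean of $H(Y_I|Y_{I^c})$. Since $Y_{I^c}$ determines the sum of $Y_I$,
$$
Q_j:=H_j+T_j-(2-\lambda)jh\le jM.
$$
But $Q_j+Q_{m-j}=J_\lambda(Y)$, so (6) gives $Q_j\ge jM-cm$. Hence
$$
jb-cm\le T_j\le jb+(jh-H_j). \leqno(7)
$$

Let $1\le k\le m/4$ and $\tau=h-h_{2k+1}$. Conditioning on $2k$ coordinates and averaging, we get
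$$
2(H_m-H_{2k})-(2-\lambda)(m-2k)(h-\tau)\le(m-2k)M.
$$
Subtracting this from (6) gives $(m-2k)\tau\le2kh+cm$, so $\tau\le4kh/m+2c$.

Next apply (5) to $k$ coordinates conditioned on all the others. Since $kh_{m-k+1}\le T_{2k}-T_k$, we obtain
$$
2T_k-(2-\lambda_0)(T_{2k}-T_k)\le k(\log m+c_0).
$$
By (7) and $2kh-H_{2k}\le2k\tau$, the left side is at least $\lambda_0kb-4cm-4k\tau$. The terms containing $\log m$ cancel, and we arrive at
$$
\lambda_0\Phi+\lambda_0(1-\lambda)h\le c_0+8c+4cm/k+16kh/m.
$$
Put $\delta=\lambda_0(1-\lambda)/16$. If $\delta m\ge1$, the choice $k=\lfloor\delta m\rfloor$ gives $\lambda_0\Phi\le c_0+8c+8c/\delta$. If $\delta m<1$, then (7) and $T_1=0$ give $\Phi\le b\le c/\delta$. The theorem is proved.

\section{Two representations of a sum of independent vectors}

Fix $0<z<1$. Let $h$ be large, let $Z=e^{zh}$, and let $\nu$ be a probability measure with at most $e^h$ atoms on a vector space over ${\mathbb F}_2$. Let $L$ be an integer with $4\le L\le Z^{c_1}$, where $c_1=c_1(z)<1/8$ is sufficiently small. In this section and in Lemma 2, the constants $C$ depend only on $z$.

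Let $X=(X_1,\dots,X_L)$ have law $\nu^{\otimes L}$, and let $X'$ be a conditionally independent copy of $X$ given $X_1+\dots+X_L$. We call the $X_i$ {\it inputs} and the $X_i'$ {\it outputs}. The next theorem says that, modulo a subspace, each output is the sum of a part coming from $X_1$ and a part coming from the other inputs.

\medskip
{\bf Theorem 2.} {\it There are a subspace $V$ with $\dim V\le Z^4$ and sets $E(x_1)$, $E'(x_2,\dots,x_L)$, each of at most $L^C$ vectors, such that with probability at least $1-L^{-3}$ all outputs belong to $V+E(X_1)+E'(X_2,\dots,X_L)$.}

\medskip
{\it Proof.} Let $I=I(X,X')$ be an index defined on an event of probability $p\ge L^{-3}$, and let $\chi$ be the indicator of this event. We shall find $V,E,E'$ with $\dim V\le2Z^3$ and $|E|,|E'|\le L^C$ such that
$$
\P\{\chi=1,\ X_I'\in V+E(X_1)+E'(X_2,\dots,X_L)\}\ge p/4. \leqno(8)
$$
This is enough. Indeed, take for $I$ the first output not yet covered, add the new subspace to the old one, and unite the new sets with the old ones. Each such step increases the expected number of covered outputs by at least $L^{-3}/4$. So the procedure ends after at most $4L^4$ steps.

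Append one more independent sample $X_{L+1}=X'_{L+1}$ of $\nu$. If $\chi=0$, put $Y=0$. If $\chi=1$, toss a fair coin and put $Y=X_I'$ for heads and $Y=X'_{L+1}$ for tails. Let $\mu$ be the law of $Y$ given $\chi=1$; then $\mu\ge\nu/2$. The outputs are independent with law $\nu$. Hence, given $\chi=1$, the joint law of $Y$ and the other $L$ outputs is at most
$$
\frac{L+1}p\,\nu^{\otimes(L+1)}\le\rho\,\mu\otimes\nu^{\otimes L},\qquad\rho=4L^4. \leqno(9)
$$

We need the following estimate.

\medskip
{\bf Lemma 1.} {\it Repeat this experiment $n$ times independently. Let $T=Y_1+\dots+Y_n$, and let $S$ be the sum of all $n(L+1)$ outputs. For some $n\in[\sqrt Z,Z]$,}
$$
H(T|S)\le Cnp\log L.
$$

{\it Proof.} Let $D(j)$ be the conditional entropy of one of $j$ independent samples of $\mu$ given their sum. This sequence is nondecreasing and bounded by $h$. By the chain rule, the conditional entropy of all $j$ samples given their sum is $D(1)+\dots+D(j)$. Denote this quantity by $jF(j)$, and extend it to real $j\ge1$ by linear interpolation. Then $jF(j)$ is convex, $F$ is nondecreasing, $F\le h$, and $D(j)\le2F(2j)-F(j)$.

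With ${\bf Y}=(Y_1,\dots,Y_n)$ we have
$$
H(T|S)=H({\bf Y}|S)-H({\bf Y}|T,S). \leqno(10)
$$
Let $R_a$ be the sum of the outputs of the $a$-th experiment minus $Y_a$, so that $S=T+\sum_a R_a$. By (9), the mutual information of $Y_a$ and $R_a$ given $\chi_a=1$ is at most $\log\rho$. Conditioning on all $\chi_a$ and $R_a$ and using Jensen's inequality, we get
$$
H({\bf Y}|T,S)\ge H({\bf Y}|T,\chi_1,\dots,\chi_n)-np\log\rho\ge np\,(F(np)-\log\rho). \leqno(11)
$$

To estimate the other term in (10), put $j=n(L+1)-1$. Consider a reference model in which $Y$ has law $\mu$ and $\Xi$ is the sum of $j$ samples of $\nu$, all independent. Let $Q(y|s)$ be the conditional law of $Y$ given $Y+\Xi=s$. Let $\varphi$ be the conditional expectation of $-\log Q(Y|Y+\Xi)$ given $Y$ and the first $L$ samples.

We have $\E\log^2Q=O(h^2)$, and the $j$ samples contain $n$ disjoint blocks of length $L$. By symmetry and orthogonality,
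$$
\E(\varphi-\E(\varphi|Y))^2=O(h^2/n).
$$
Pass from the reference law to the actual law given $\chi_1=1$. The law of $Y$ is unchanged, so by (9) the mean of $\varphi$ changes by $O(h\sqrt{\rho/n})$, which is at most $1$. Gibbs' inequality now gives
$$
H(Y_1|S,\chi_1=1)\le H(Y|Y+\Xi)+1.
$$
Since $\mu\ge\nu/2$, a sample of $\mu$ can be drawn from $\nu$ with probability $1/2$. With probability at least $1-e^{-j/8}$, this happens for at least $j$ out of $4j-1$ samples. Thus $H(Y|Y+\Xi)\le D(4j)+1$, and
$$
H({\bf Y}|S)\le np\,\bigl(\log(e/p)+D(4j)+2\bigr). \leqno(12)
$$

From (10)--(12) we obtain
$$
H(T|S)\le np\,\bigl(C\log L+2F(nL^3)-2F(nL^{-3})\bigr).
$$
Let $n$ run over the numbers $\lceil\sqrt Z\rceil L^{6i}\le Z$, $i\ge0$. There are at least $zh/(20\log L)$ of them, and the corresponding increments of $F$ add up to at most $h$. So one of the increments is at most $20z^{-1}\log L$. The lemma is proved.

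\medskip
We return to (8). Take $n$ from Lemma 1, and independent variables $\xi_1,\dots,\xi_n$ with law $\nu$ and $\zeta_1,\dots,\zeta_n$ with law $\nu^{\otimes L}$. In each cell $(a,b)$ of an $n\times n$ table, perform the experiment with inputs $(\xi_a,\zeta_b)$, using fresh auxiliary randomness. Denote the results by $Y_{ab}$, $\chi_{ab}$, and the whole table by $\cal A$.

Let $\sigma$ be an independent uniform permutation. The cells $(a,\sigma(a))$ form $n$ independent experiments. Their total sum $S$ is determined by $\cal A$. Hence $T=\sum_aY_{a\sigma(a)}$ satisfies $H(T|{\cal A})\le Cnp\log L$.

Let $W_a$ be the span of the entries outside row $a$. Let $\theta_{ab}$ be the proportion of columns $b'$ with $Y_{ab'}\in Y_{ab}+W_a$. Given $\cal A$, the sum $T$ determines each coset $Y_{a\sigma(a)}+W_a$. For $a\le\lceil n/2\rceil$, the conditional probability of this coset given $\cal A$ and $\sigma(1),\dots,\sigma(a-1)$ is at most $2\theta_{a\sigma(a)}$. By the chain rule and symmetry,
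$$
H(T|{\cal A})\ge\sum_{a\le\lceil n/2\rceil}\E\Bigl[\chi_{11}\log\frac1{2\theta_{11}}\Bigr].
$$
So the conditional mean of $\log(1/\theta_{11})$ given $\chi_{11}=1$ is at most $C\log L$. The same holds for the quantity $\theta'_{11}$ defined with rows and columns interchanged. By Markov's inequality, for a suitable $C_1=C_1(z)$,
$$
\P\{\theta_{11}\ge L^{-C_1},\ \theta'_{11}\ge L^{-C_1}\mid\chi_{11}=1\}\ge7/8. \leqno(13)
$$

Put
$$
V_0=\sp\{Y_{ab}:a,b>1\},\quad P=\sp\{Y_{1b}:b>1\},\quad Q=\sp\{Y_{a1}:a>1\}.
$$
Adjoin new independent columns, and let $Q_1,Q_2,\dots$ be the spans of their entries in rows $2,\dots,n$. Given the $\xi_a$ and columns $2,\dots,n$, the spaces $Q,Q_1,Q_2,\dots$ are independent and identically distributed. Let $V=V_0+Q_1+\dots+Q_t$, where $t$ is uniform among the integers $0\le t<Z^2$. Then $\dim V\le2Z^3$.

As $t$ grows, the dimension of $P$ modulo $V$ drops at most $n\le Z$ times. Thus, with probability at least $1-1/Z$, adding $Q$ to $V$ does not lower it. This means that
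$$
(V+P)\cap(V+Q)=V. \leqno(14)
$$

Let $E\subset P$ contain one representative of each coset of $V$ that contains at least $nL^{-C_1}-1$ of the entries $Y_{1b}$, $b>1$. Define $E'\subset Q$ in the same way from the first column. Each set has at most $2L^{C_1}$ elements.

Suppose that (14) and the event in (13) occur. At least $nL^{-C_1}-1$ entries $Y_{1b}$, $b>1$, are congruent to $Y_{11}$ modulo $V+Q$. By (14), they are congruent to one another modulo $V$. So $Y_{11}\in e+V+Q$ for some $e\in E$. Likewise $Y_{11}\in e'+V+P$ for some $e'\in E'$. Applying (14) again, we get $Y_{11}\in e+e'+V$.

The probability that all this happens with $\chi_{11}=1$ and heads is at least $3p/8-1/Z\ge p/4$. Finally, fix suitable values of all variables except $\xi_1$, the first $L-1$ coordinates of $\zeta_1$, and the auxiliary randomness of cell $(1,1)$. Then $V$ is fixed, $E$ depends only on $\xi_1$, and $E'$ depends only on $\zeta_1$. This proves (8) and the theorem.

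\section{A chaos of bounded order inside a set of polynomial growth}

Call a probability measure $\nu$ {\it $L$-free} if some map (a {\it decoder}) recovers the multiset of $L$ independent samples of $\nu$ from their sum with probability at least $1-1/L$. For instance, the uniform measure on a sufficiently large set of Rademacher functions is $L$-free. Call $\nu$ {\it $(R,\eps)$-diffuse} if every subspace of dimension at most $R$ has measure at most $\eps$.

\medskip
{\bf Theorem 3.} {\it Let $\Lambda$ satisfy $(2)$ and let $B\ge1$. There are $c=c(d,B)>0$ and $N_0=N_0(d,\kappa,B)$ with the following property. Let $m$ be the uniform probability measure on a set $A\subset\Lambda$ of $N\ge N_0$ elements. Then there are numbers $1\le s\le4d$, $K\ge N^c$, $L\ge K^B$, a subspace $V$, an $L$-free measure $\nu$ on $\Gamma/V$ whose atoms are at most $1/L$, and a measure $\pi$ on $(\Gamma/V)^s$ such that}
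$$
\pi\le s^s\nu^{\otimes s},\qquad|\pi|\ge1/K,\qquad\pi^+\le m_V. \leqno(15)
$$

For the proof we first show that a measure which is not free splits into two factors.

\medskip
{\bf Lemma 2.} {\it In the setting of Section 3, let $R\ge Z^4$. Suppose that $\nu$ is $(RZ^2,Z^{-1/2})$-diffuse and that $H(X_1|X_1+V)\le1/Z$ whenever $\dim V\le RZ^2$. Suppose also that $\nu$ is not $L$-free.

Then there are a subspace $V$ with $\dim V\le RZ^2$, $(R,L^C/Z)$-diffuse probability measures $\alpha,\beta$ on the quotient by $V$, and a measure $\pi'$ such that
$$
\pi'\le\alpha\otimes\beta,\qquad|\pi'|\ge L^{-C},\qquad(\pi')^+\le\nu_V.
$$
Each of $\alpha,\beta$ has at most $L^C|{\rm supp}\,\nu|^2$ atoms.}

\medskip
{\it Proof.} Take $V,E,E'$ from Theorem 2. Add $0$ and $x_1$ to $E(x_1)$, and add $0$ and $x_2+\dots+x_L$ to $E'(x_2,\dots,x_L)$. Let $K_0\le L^C$ bound the sizes of these sets. Write $E=E(X_1)$ and $E'=E'(X_2,\dots,X_L)$.

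The expected dimensions of $\sp E$ and $\sp E'$ modulo $V$ add up to at most $2K_0$. As long as some subspace of dimension at most $R$ lowers this sum by more than $1/Z$, add it to $V$. In the end $\dim V\le RZ^2$, and every $V'$ with $\dim V'\le R$ satisfies
$$
\P\{\sp E\cap(V+V')\not\subset V\}\le1/Z,\qquad \P\{\sp E'\cap(V+V')\not\subset V\}\le1/Z. \leqno(16)
$$
Let $\cal S$ be the event that some output is congruent modulo $V$ to $e+e'$, where $e\in E\setminus V$ and $e'\in E'\setminus V$.

Assume first that $\P({\cal S})<L^{-3}$. Then, with probability at least $1-2L^{-3}$, every output lies in $V+E$ or in $V+E'$. Let $O_j$ be the set of indices $i$ with $X_i'\in(V+E(X_j))\setminus V$. The inputs and the outputs have the same sum, so
$$
X_1+\sum_{i\in O_1}X_i'\in(V+\sp E)\cap(V+\sp E').
$$
Since $E$ and $E'$ are independent, (16) shows that this intersection equals $V$ with probability at least $1-1/Z$. Also $X_1\notin V$ with probability at least $1-Z^{-1/2}$, and then $O_1\ne\emptyset$.

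By symmetry the same is true for each $j$. By (16), the sets $O_j$ are pairwise disjoint with probability at least $1-L^2/Z$. When all these events occur, each $O_j$ is a singleton, and the multisets of inputs and outputs coincide modulo $V$.

Choose a heaviest atom of $\nu$ in each coset of $V$. A sample of $\nu$ differs from the chosen atom of its coset with probability at most $H(X_1|X_1+V)\le1/Z$. Adding the exceptional probabilities, we see that the two multisets themselves coincide with probability at least $1-1/L$. The decoder that returns the most probable multiset succeeds with at least this probability. This contradicts the hypothesis.

Thus $\P({\cal S})\ge L^{-3}$. For nonzero cosets $e,e'$ of $V$, put
$$
\alpha_0(e)=\P\{E\hbox{ meets }e\}/K_0,\qquad\beta_0(e')=\P\{E'\hbox{ meets }e'\}/K_0,
$$
and restrict $\beta_0$ to ${\rm supp}\,\nu_V+{\rm supp}\,\alpha_0$. Both measures have mass at most $1$. On $\cal S$ select one pair of cosets as in the definition of $\cal S$. Let $\pi'(e,e')$ be the probability that $(e,e')$ is selected, divided by $LK_0^2$.

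Independence gives $\pi'\le\alpha_0\otimes\beta_0$. Each output has law $\nu$, so $(\pi')^+\le\nu_V$. Moreover, $|\pi'|\ge L^{-4}K_0^{-2}$. Let $\alpha,\beta$ be the normalizations of $\alpha_0,\beta_0$. Their diffuseness follows from (16), since the masses of $\alpha_0,\beta_0$ are at least $|\pi'|$. The lemma is proved.

\medskip
{\it Proof of Theorem 3.} Put
$$
s_0=\lceil4d\rceil,\quad h=4^{s_0}\log N,\quad Z=N^{1/(24ds_0)},\quad R_s=N^{1/(2d)}Z^{-4(s-1)}.
$$
Then $z=(\log Z)/h$ depends only on $d$, and $R_s\ge N^{1/(3d)}\ge Z^4$ for $s\le s_0$. Let $K_1=N^c$ and $K_{s+1}=K_s^{C'}$. We first choose $C'=C'(d,B)$ large, and then $c$ so small that $K_{s_0}\le Z^{c_1}$.

A {\it decomposition of length $s$} consists of the following data:
\begin{itemize}
\item a subspace $V$;
\item $(R_s,K_s/Z)$-diffuse probability measures $\nu_1,\dots,\nu_s$ on $\Gamma/V$, each with at most $N^{4^{s-1}}$ atoms;
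\item a measure $\pi\le\nu_1\otimes\dots\otimes\nu_s$ with $|\pi|\ge1/K_s$ and $\pi^+\le m_V$.
\end{itemize}
By (2), $V=\{0\}$ and $\nu_1=\pi=m$ form a decomposition of length $1$.

There is no decomposition of length $s_0$. Indeed, suppose one exists, and take $n=\lfloor R_{s_0}/s_0\rfloor$ independent samples of each $\nu_i$. A given sample lies in the span of the others with probability at most $K_{s_0}/Z$. Among the $n^{s_0}$ tuples with one sample from each $\nu_i$, those containing no such sample have distinct sums. A given tuple has its sum in ${\rm supp}\,m_V$ with probability at least $|\pi|$. Hence
$$
N\ge n^{s_0}(1/K_{s_0}-s_0K_{s_0}/Z),
$$
which is false for large $N$.

Take a decomposition of length $s<s_0$ such that none of length $s+1$ exists. We adjust it in two steps.

First, as long as some point $y$ and index $i$ satisfy $\pi_i(y)<\nu_i(y)/(2sK_s)$, delete $y$ from $\nu_i$ and delete from $\pi$ the tuples with $i$-th coordinate $y$. The total mass removed from $\pi$ is at most $1/(2K_s)$. After normalizing the $\nu_i$, we still have $\pi\le\bigotimes\nu_i$, the $\nu_i$ are $(R_s,2K_s^2/Z)$-diffuse, and
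$$
|\pi|\ge1/(2K_s),\qquad\pi_i\ge\nu_i/(4sK_s^2). \leqno(17)
$$

Second, put $\nu=s^{-1}\sum_i\nu_i$ and $R=R_{s+1}$. As long as factoring by a subspace of dimension at most $RZ^2$ lowers the entropy of $\nu$ by more than $1/Z$, add this subspace to $V$ and replace all measures by their images. The inequalities between the measures are preserved. The total added dimension is at most $hRZ^3\le R_s/4$.

Now Lemma 2 can be applied with $L=\lceil(2K_s)^B\rceil$. If $\nu$ is $L$-free, we obtain (15) with $K=2K_s$, and the atoms of $\nu$ are at most $2K_s^2/Z\le1/L$.

Suppose it is not. Take the subspace and the measures $\alpha,\beta,\pi'$ of Lemma 2, and factor by this subspace as well. We have $(\pi')^+\le\max_i\nu_i$. Restricting $\pi'$ to a part of mass at least $L^{-C}/s$ and renumbering, we may assume that $(\pi')^+\le\nu_s$. Define
$$
\tilde\pi(y_1,\dots,y_{s-1},e,e')=\pi'(e,e')\,\frac{\pi(y_1,\dots,y_{s-1},e+e')}{\nu_s(e+e')}.
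$$
Then $\tilde\pi\le\nu_1\otimes\dots\otimes\nu_{s-1}\otimes\alpha\otimes\beta$ and $\tilde\pi^+\le\pi^+$. By (17), $|\tilde\pi|\ge L^{-C}/(4s^2K_s^2)$. We have factored by less than $R_s/2$ dimensions in all, so the old $\nu_i$ are $(R_{s+1},2K_s^2/Z)$-diffuse. If $C'$ is large enough, these data form a decomposition of length $s+1$. This contradiction proves the theorem.

\section{Sets of polynomial growth in $L_\infty$}

{\bf Theorem 4.} {\it A set $\Lambda\subset\Gamma$ is $q$-Sidon for some $q<2$ if and only if it has polynomial growth. If $(2)$ holds, then $(1)$ holds with $q=q(d)<2$ and $C=C(d,\kappa)$.}

\medskip
{\it Proof.} Let $A=\Lambda\cap V$ and $\dim V=n\ge1$. The vector $(w_\gamma)_{\gamma\in A}$ takes at most $2^n$ values. So, for independent random signs,
$$
\E\Bigl\|\sum_{\gamma\in A}\pm w_\gamma\Bigr\|_\infty\le2\sqrt{n|A|}. \leqno(18)
$$
Thus every $q$-Sidon set, and even every $q$-Rider set, satisfies (2) with $d=q/(2-q)$.

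Conversely, assume (2). It suffices to consider real $f$ with $\|f\|_\infty\le1$. Let $A$ index the $N$ largest coefficients of $f$, let $a_N^*>0$ be the smallest of their moduli, and put $M=\sqrt N\,a_N^*$. We shall show that
$$
M\le N^{-c/2} \leqno(19)
$$
for $N\ge N_1(d,\kappa)$, where $c=c(d)>0$. This gives (1) for every $q>2/(1+c)$.

Replace $f$ by its conditional expectation with respect to the functions $w_\gamma$, $\gamma\in A$. This keeps the coefficients on $A$ and does not increase $\|f\|_\infty$. By (2), $f$ now has at most $\kappa N^d$ terms. Apply Theorem 3 to $A$ with $B=6(4d+4)^2$, and put $k=K^6$. Then $L\ge k^{(s+4)^2}$. From now on, constants depend only on $d$ and $\kappa$.

\medskip
{\it Restriction to a coset.} For $x\in G$, let $g_x$ be the function $x'\mapsto f(xx')$ on the annihilator of $V$. Its Fourier coefficients are
$$
\hat g_x(y)=\sum_{\gamma\in y}a_\gamma w_\gamma(x),\qquad y\in\Gamma/V.
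$$
As a function of $x$, the polynomial $\hat g_x(y)$ has squared $L_2$-norm at least $M^2m_V(y)$.

Apply Theorem 1 with $r$ close to $2$. For large $N$ it shows that $\|P\|_4^4\le K\|P\|_2^4$ for all polynomials $P$ with spectrum in $\Lambda$ and at most $\kappa N^d$ terms. By the Paley--Zygmund inequality, the bound
$$
|\hat g_x(y)|\ge\tfrac12M\sqrt{m_V(y)} \leqno(20)
$$
holds on a set of $x$ of measure at least $1/(2K)$. So we can fix $g=g_x$ such that the tuples whose sum $y$ satisfies (20) have $\pi$-measure at least $1/(2K^2)$. Note that $\|g\|_\infty\le1$ and $\|\hat g\|_1\le\kappa N^d$.

We call the atoms of $\nu$ {\it letters} and multisets of letters {\it words}. For a word $W$, let $\Sigma W$ be the sum of its letters and let $\nu^W=\prod_{y\in W}\nu(y)$.

Fix $L-s$ letters such that the decoder, applied to them together with $s$ random letters, fails with probability at most $1/L$. Let $\cal U$ be the family of $s$-element sets of letters for which it succeeds. The map $\Sigma$ is injective on $\cal U$. Hence, with $U$ ranging over $s$-element sets,
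$$
\sum_{U\in\cal U}\hat g(\Sigma U)^2\le1,\qquad\sum_{U\notin\cal U}\nu^U\le1/L. \leqno(21)
$$

For $U\in\cal U$, let $\bar\pi(U)$ be the $\pi$-measure of the set of orderings of $U$ if $\Sigma U$ satisfies (20), and let $\bar\pi(U)=0$ otherwise. Tuples with a repeated letter, and tuples whose underlying set is not in $\cal U$, have $\pi$-measure $O(1/L)$. So $\sum_U\bar\pi(U)\ge1/(4K^2)$. Put
$$
v_U={\rm sign}\,\hat g(\Sigma U)\,\sqrt{\bar\pi(U)/(s!s^s)}.
$$
By (15), $\bar\pi(U)\le m_V(\Sigma U)$ and $v_U^2\le\nu^U$. Together with (20), this gives
$$
\sum_{U\in\cal U}\hat g(\Sigma U)v_U\ge C^{-1}MK^{-2}. \leqno(22)
$$

\medskip
{\it A Gaussian test function.} Attach independent standard Gaussian variables $\xi_y$ to the letters. For a word $W$, write $\partial_W$ for the corresponding mixed partial derivative. Put
$$
v=\sum_{U\in\cal U}v_U\prod_{y\in U}\xi_y,\qquad\psi=e^{i\eps v},\qquad{\cal D}=\sum_{U\in\cal U}\hat g(\Sigma U)\,\partial_U,
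$$
where $\eps$ is real and $|\eps|\le\sqrt k$. Since $|\psi|=1$, the function
$$
\Psi(\eps)=\E(\bar\psi\,{\cal D}\psi)
$$
is a polynomial in $\eps$ of degree at most $s$. Its derivative at $0$ is $i$ times the sum in (22). We shall prove that
$$
|\Psi(\eps)|\le C(\log N)^{2s}\qquad(|\eps|\le\sqrt k). \leqno(23)
$$
Markov's inequality for polynomials then gives
$$
M\le CK^2k^{-1/2}(\log N)^{2s}=CK^{-1}(\log N)^{2s},
$$
which implies (19).

Expand $\psi=\sum_W\psi_Wh_W$ in the orthonormal basis of Hermite products, and let $\bf W$ be a random word with law $|\psi_W|^2$. The number $\|\partial_{y_1}\cdots\partial_{y_j}\psi\|_2^2$ is the expected number of ways to draw $y_1,\dots,y_j$, in this order and without replacement, from $\bf W$.

This derivative equals $\psi$ times a sum over at most $j^j$ partitions, each term being a product of factors $i\eps\,\partial_Wv$. From $v_U^2\le\nu^U$ we get $\|\partial_Wv\|_2^2\le\nu^W$. We use H\"older's inequality and the bound $\|P\|_{2j}\le(2j)^{s/2}\|P\|_2$ for Gaussian polynomials of degree at most $s$ \cite[Chapter 5]{Ja}. They give
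$$
\|\partial_{y_1}\cdots\partial_{y_j}\psi\|_2^2\le\bigl(k(2j)^{s+2}\bigr)^j\nu(y_1)\cdots\nu(y_j). \leqno(24)
$$
Summing over the letters, we see that $\E|{\bf W}|\le Ck$ and $\E(|{\bf W}|+s)^s\le Ck^s$.

Put $\ell=\lceil k^{s+2}\rceil$. By (21) and (24), outside an event of probability
$$
C(k/\ell+k^2/L+k^s/L)\le Ck^{-s-1},
$$
the word $\bf W$ has at most $\ell$ letters, has no repetitions, and has all its $s$-element subsets in $\cal U$. Call such words {\it admissible}.

\medskip
{\it Decoding the random word.} Let $\tilde{\bf W}=\bf W$ if $\bf W$ is admissible, and let $\tilde{\bf W}$ be empty otherwise. Place its letters at random distinct positions of an $L$-tuple, and fill the other positions with independent samples of $\nu$. Let $\Theta$ be the density of the resulting tuple with respect to $\nu^{\otimes L}$.

Compute $\E\Theta^2$ with two independent copies of the word and its positions. A position used by both copies contributes $1/\nu(y)$ if both put the same letter $y$ there, and $0$ otherwise. For a set $W$ of at most $\ell$ letters, (24) gives
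$$
\P\{W\subset\tilde{\bf W}\}\le b^{|W|}\nu^W,\qquad b=k(2\ell)^{s+2}.
$$
If both copies contain $W$, they place it identically with probability at most $(2/L)^{|W|}$. Therefore
$$
\E\Theta^2\le\E\sum_{W\subset\tilde{\bf W}}(2b/L)^{|W|}\le e^{2b\ell/L}\le2.
$$
By the Cauchy--Schwarz inequality, the decoder fails on our tuple with probability at most $\sqrt{2/L}$.

So we can fix letters $\zeta_1,\dots,\zeta_L$ such that, with probability at least $1-Ck^{-s-1}$, the word $\bf W$ is {\it good}: it is admissible, and the decoder recovers the word obtained from it by appending $\zeta_1,\dots,\zeta_{L-|{\bf W}|}$. Distinct good words of the same length have distinct sums.

Let $\psi^0=\sum_{W\ {\rm good}}\psi_Wh_W$. By (21), $\cal D$ maps the $j$-th Gaussian chaos to the $(j-s)$-th with norm at most $j^{s/2}$. Hence $\|{\cal D}\psi\|_2$ and $\|{\cal D}^*\psi^0\|_2$ are at most $Ck^{s/2}$. Since $\|\psi-\psi^0\|_2^2\le Ck^{-s-1}$,
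$$
|\Psi(\eps)-\E(\overline{\psi^0}\,{\cal D}\psi^0)|\le C. \leqno(25)
$$
Moreover,
$$
\E(\overline{\psi^0}\,{\cal D}\psi^0)=\sum_j\beta_j,\qquad\beta_j=\sum_{W\subset W'}\bar\psi_W\,\psi_{W'}\,\hat g(\Sigma W+\Sigma W'),
$$
where the last sum runs over good words with $|W|=j$ and $|W'|=j+s$.

\medskip
{\it Return to the group.} Attach a sign $\omega_y$ to each letter, and consider the polynomials
$$
P_j=\sum_{W\ {\rm good},\ |W|=j}\psi_W\Bigl(\prod_{y\in W}\omega_y\Bigr)w_{\Sigma W}
$$
on the annihilator of $V$. Their frequencies are distinct. So the norms $n_j=\|P_j\|_2$ do not depend on $\omega$, and $\sum_j n_j^2\le1$.

Take the $\omega_y$ independent with mean $t\in[-1,1]$. Then
$$
\phi(t)=\E_\omega\int g\,\bar P_j\,P_{j+s}=\sum_{W,W'}\bar\psi_W\,\psi_{W'}\,\hat g(\Sigma W+\Sigma W')\,t^{|W\triangle W'|},
$$
where the sum now runs over all good words of lengths $j$ and $j+s$. The polynomial $\phi$ has three properties:
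\begin{itemize}
\item $|\phi|\le n_jn_{j+s}$ on $[-1,1]$, since $\|g\|_\infty\le1$;
\item the sum of the moduli of its coefficients is at most $\|\hat g\|_1n_jn_{j+s}$, by the Cauchy--Schwarz inequality and the distinctness of the frequencies;
\item its coefficient of $t^s$ is $\beta_j$, since $|W\triangle W'|=s$ exactly when $W\subset W'$.
\end{itemize}
Let $D=s+\lceil\log_2(\kappa N^d)\rceil$. By the first two properties, the part of $\phi$ of degree at most $D$ is bounded by $2n_jn_{j+s}$ on $[-1/2,1/2]$. Applying Markov's inequality $s$ times, we get
$$
|\beta_j|\le CD^{2s}n_jn_{j+s}.
$$
Summing over $j$ and using (25), we obtain (23). The theorem is proved.

\medskip
{\bf Corollary 1.} {\it For every $p<2$ there is $q<2$ such that the following sets of Walsh functions are $q$-Sidon: every $p$-Rider set, every finite union of $p$-Sidon sets, and every product $\{w_\gamma(x)w_{\gamma'}(x')\}$ of two $p$-Sidon sets on $G\times G$.}

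\medskip
{\it Proof.} By (18), $p$-Rider and $p$-Sidon sets satisfy (2) with $d=p/(2-p)$. A finite union of such sets satisfies (2) with the same $d$. A product satisfies it with $2d$, as one sees by projecting $V$ onto the two factors. It remains to apply Theorem 4.

\medskip
The next statement extends to arbitrary sets the fact, contained in \cite[Theorem 5]{As}, that no choice of signs makes the chaos of order two nearly flat.

\medskip
{\bf Corollary 2.} {\it For a finite set $A\subset\Gamma$, put $\varphi(A)=\min_{\theta_\gamma=\pm1}\|\sum_{\gamma\in A}\theta_\gamma w_\gamma\|_\infty$. If $\Lambda$ has polynomial growth, then $\varphi(A)\ge c|A|^{1/2+\eps}$ for some $c,\eps>0$ and all finite $A\subset\Lambda$. Otherwise, for every $\eps>0$ there are arbitrarily large $A\subset\Lambda$ with $\varphi(A)\le|A|^{1/2+\eps}$.}

\medskip
{\it Proof.} The first assertion follows from Theorem 4, and the second from (18).

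\medskip
{\bf Remark.} Blei's sets of combinatorial dimension $d$ \cite{Bl} show that $q(d)\ge2d/(d+1)$. The value of $q(d)$ given by our proof is much closer to $2$. We do not know whether (2) implies (1) for every $q>2d/(d+1)$.

\end{document}
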